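# Singular steady states as thresholds for semilinear heat equations: general nonlinearities and sharp criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hisa and Miyamoto proved that, for a class of exponentially growing $f$, the radial singular steady state $u^*$ of $u_t-\Delta u=f(u)$ is a threshold: smaller data have global classical solutions, and larger data have no solution *that stays above $u^*$*. We prove this for every convex $f$ of at least power-type superlinear growth and every singular steady state of locally finite energy, with no symmetry assumption. Under mild further hypotheses we give two necessary and sufficient spectral conditions. One characterizes uniqueness of the solution starting from the steady state. The other characterizes when larger data have no nonnegative solution at all. The two conditions are not equivalent in general. In the class of Hisa and Miyamoto, each holds if and only if $N\ge10$.

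## 1. Introduction

We consider
$$u_t-\Delta u=f(u)\quad\text{in }\mathbb R^N\times(0,T),\qquad u(0)=u_0\ge0 .$$
Let $S(t)$ be the heat semigroup, $\mathcal H=\partial_t-\Delta$, and $\mathcal Ig(t)=\int_0^tS(t-s)g(s)\,ds$. As in [HM1], a *solution* is a nonnegative measurable function, finite a.e., with
$$u=S(t)u_0+\mathcal If(u)\quad\text{a.e.}$$
A *supersolution* satisfies this with $\ge$. We write $a\lneq b$ if $a\le b$ a.e. and $a<b$ on a set of positive measure.

A *steady state* ($N\ge3$) is a function $U\ge0$ with $U,f(U)\in L^1_{loc}(\mathbb R^N)$ and $-\Delta U=f(U)$ in distributions. The Riesz decomposition gives
$$U=c+\int_0^\infty S(s)f(U)\,ds,\qquad c\ge0. \tag{1.1}$$
Hence $U=S(t)U+\mathcal If(U)$, so $U$ is a solution. A point is *singular* if $U$ is essentially unbounded in each of its neighbourhoods.

### 1.1 Known results

The hypotheses of [HM1] are $N\ge 3$ and:

- **(A1)** $f\in C^1[0,\infty)\cap C^2(0,\infty)$ and $f(0)=f'(0)=0$.
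- **(A2)** $f',f''>0$ on $(0,\infty)$.
- **(A3)** $\log f$ is convex for large $s$, and $(\log f)''/((\log f)')^2\to0$ as $s\to\infty$.
- **(A4)** $sf(s)\ge\frac{2N}{N-2}\int_0^sf$ for $s\ge0$.

Under these hypotheses there is a unique radial singular steady state $u^*$. The main theorem of [HM1] states that every $u_0\lneq u^*$ has a global solution, classical for $t>0$, and that no $u_0\gneq u^*$ has a solution satisfying $u\ge u^*$. The authors expect that (A3) can be weakened, and they leave uniqueness open. Their theorem does not say whether data $u_0\gneq u^*$ have other solutions.

The sequel [HM2] replaces (A3) by

- **(Q)** the limit $q=\lim_{s\to\infty}f'(s)^2/(f(s)f''(s))$ exists, and $1\le q<(N+2)/4$.

Condition (A3) implies (Q) with $q=1$. Put $q_{JL}=(N-2\sqrt{N-1})/4$. It is proved in [HM2] that the datum $u^*$ has a second, local-in-time, classical solution when $q>q_{JL}$. If $q=1$, this result also requires convexity of $\log f$ for large $s$. The range $q\le q_{JL}$ is not treated.

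More is known for scale-invariant nonlinearities. Peral and Vázquez [PV] treated $e^u$ in a ball. For $u^p$, Galaktionov and Vázquez [GV] proved instantaneous blow-up above $u^*$ when $p$ is at least the Joseph–Lundgren exponent, and nonuniqueness for smaller $p$. In the latter range, Souplet and Weissler [SW] constructed solutions with data above $u^*$. For related results with bounded data or in bounded domains, see [BCMR, Ma, QS].

### 1.2 New results

We use three successively stronger hypotheses.

- **(F0)** $f:[0,\infty)\to[0,\infty)$ is nondecreasing and locally Lipschitz. For some $p>1$, $f(s)/s^p$ is positive and nondecreasing for large $s$.
- **(F1)** In addition, $f$ is convex and $C^1$.
- **(F2)** In addition, $f$ is $C^2$ for large $s$, and $0<\liminf_{s\to\infty} ff''/f'^2\le\limsup_{s\to\infty} ff''/f'^2<\infty$.

Conditions (A1), (A2) and (Q) imply (F2), because $(f/f')'\to1-1/q<1$.

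The first theorem shows that instantaneous regularization takes place below *any* solution.

**Theorem 1.** *Assume (F0) and $N\ge1$. Let $v$ be a solution on $(0,T)$ with datum $v_0$, and let $u$ be the minimal solution with datum $u_0\le v_0$.*

*(a) If $u_0\lneq v_0$, then $u$ is classical in $\mathbb R^N\times(0,T)$.*

*(b) If $u\not\equiv v$ in $\mathbb R^N\times(0,t_0)$, then $u$ is classical in $\mathbb R^N\times(t_0,T)$.*

**Theorem 2.** *Let $U$ be a steady state.*

*(a) Assume (F0). Every $u_0\lneq U$ has a global solution $u\le U$ that is classical for $t>0$.*

*(b) Assume (F1), and that $Uf(U)$ is integrable near some singular point of $U$. If $v\ge U$ is a solution on some interval $(0,T)$ with datum $v_0\ge U$, then $v_0=U$ and $v\equiv U$.*

Theorem 2 contains the main theorem of [HM1]. It applies to $u^*$ whenever (A1), (A2), (A4) and (Q) hold (see §6), which confirms the expectation stated in [HM1]. The integrability hypothesis in (b) cannot be dropped (Remark 4.1).

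We next decide when the restriction $v\ge U$ can be removed. Assume:

- **(U)** $U$ is bounded outside a ball. For some $\eta,\alpha>0$, we have $Uf(U)\in L^{1+\eta}_{loc}$ and $|\{f(U)>k\}|\ge k^{-\alpha}$ for all large $k$.

Define the nondecreasing function
$$\Lambda(k)=1+\sup\Big\{\int\big(\min\{f'(U),k\}\phi^2-|\nabla\phi|^2\big):\ \phi\in H^1(\mathbb R^N),\ \|\phi\|_2=1\Big\}\ \ge1 .$$

**Theorem 3.** *Assume (F2), and let $U$ be a steady state satisfying (U).*

*(a) $U$ is the only solution with datum $U$ if and only if*
$$\int^\infty\frac{dk}{k\,\Lambda(k)}=\infty .$$
*Otherwise the minimal solution with datum $U$ is global and classical for $t>0$.*

*(b) No datum $u_0\gneq U$ has a solution on any time interval if and only if*
$$\liminf_{k\to\infty}\frac{\Lambda(k)}{(\log k)^2}=0 .$$
*Otherwise there is $R_1$ such that $U+\varphi$ has a local solution, classical for $t>0$, for every bounded $\varphi\gneq0$ that vanishes on $B(0,R_1)$.*

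Call $U$ *rigid* if both displayed conditions hold, and *soft* if both fail. Under (Q), put
$$\gamma(s)=\frac1q-\frac{f(s)f''(s)}{f'(s)^2},\qquad \mathcal K(s)=\gamma(s)\,(\log f(s))^2 .$$

**Theorem 4.** *Assume $N\ge3$, (A1), (A2), (A4) and (Q). Then $u^*$ satisfies (U), and the following hold.*

*(a) $u^*$ is rigid if $q<q_{JL}$, or if $q=q_{JL}$ and $\limsup_{s\to\infty}\mathcal K<1/(4\sqrt{N-1})$.*

*(b) $u^*$ is soft if $q>q_{JL}$, or if $q=q_{JL}$ and $\liminf_{s\to\infty}\mathcal K>1/(4\sqrt{N-1})$.*

*(c) For $N=10$ and $q=1$, there is such an $f$ for which uniqueness fails although no $u_0\gneq u^*$ has a solution. There is another for which $u^*$ is rigid although $\Lambda$ is unbounded.*

Under (A3) we have $q=1$ and $\gamma\le0$ for large $s$. Also, $q_{JL}-1$ has the sign of $N-10$. This settles the setting of [HM1].

**Corollary 5.** *Assume (A1)–(A4).*

- *If $N\ge10$, then $u^*$ is the only solution with datum $u^*$, and no $u_0\gneq u^*$ has any nonnegative local solution.*
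- *If $3\le N\le9$, then the datum $u^*$ has a second solution, global and classical for $t>0$, and some data $u_0\gneq u^*$ have local classical solutions.*

In dimension $10$ the convexity of $\log f$ matters. The function $f=s^\beta e^s$ with $\beta\ge3/2$ satisfies all the other hypotheses of [HM1]. For it $\mathcal K\to\beta>1/12$, so $u^*$ is soft.

**Sources of ideas.** Concave functions of weak solutions were used as supersolutions in [BCMR]. Lemma 3.1 is a localized version, with a cut-off of Keller–Osserman type, that needs only an additive gap between two solutions. Lemma 2.1 is the Picone argument of Baras–Goldstein [BG] and Cabré–Martel [CM]. The uniqueness proofs follow the method of Osgood and Yudovich. The *elliptic* stability of $u^*$ at $q=q_{JL}$ has been studied by Kumagai [K] and Kumagai–Miyamoto [KM]. I claim no priority for the stability facts behind Theorem 4(a),(b), and I prove them in the form needed. To my knowledge, Theorems 1–3 and their parabolic consequences are new in this generality.

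## 2. Preliminaries

Constants $c,C>0$ may change from line to line. We use the following standard facts.

**Minimal solutions.** Suppose there is a supersolution with datum at least $u_0$. Then the iteration $u^{k+1}=S(t)u_0+\mathcal If(u^k)$, $u^0=0$, increases to a solution. This *minimal solution* lies below every such supersolution.

**Distributional form.** Every solution has $u,f(u)\in L^1_{loc}(\mathbb R^N\times[0,T))$ and satisfies $\mathcal Hu=f(u)$ in distributions. This follows from positivity of the heat kernel and Fubini's theorem; see [HM1, Theorem 7.1]. Locally bounded solutions are classical.

**Kernel bounds.** For a fixed ball $B$, $g\ge0$ and $0<t\le1$,
$$S(t)g\ge e^{-C/t}\int_Bg\ \ \text{ on }B,\qquad \int_BS(t)g\ge c\int_Bg. \tag{2.1}$$

**Strict separation.** If $u\le v$ are solutions with data $u_0\le v_0$, then
$$v-u=S(t)(v_0-u_0)+\mathcal I\big(f(v)-f(u)\big). \tag{2.2}$$
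So if $u\not\equiv v$ in $\mathbb R^N\times(0,t_0)$, then $v-u$ has a positive lower bound on each compact subset of $\mathbb R^N\times(t_0,T)$. If $u_0\lneq v_0$, this conclusion holds with $t_0=0$.

**Localization.** If $\chi_1,\chi_2$ are smooth with bounded gradients and $\chi_1^2+\chi_2^2=1$, then
$$\int|\nabla\phi|^2=\sum_i\int|\nabla(\chi_i\phi)|^2-\sum_i\int|\nabla\chi_i|^2\phi^2. \tag{2.3}$$

In the next two lemmas $N\ge3$ and $B$ is a ball.

**Lemma 2.1.** *Let $I$ be an interval of length $\tau$. Let $z,g\in L^1(B\times I)$ satisfy $z\ge\delta>0$ and $\mathcal Hz=g\ge0$. Let $\bar z(x)$ be the mean of $z(x,\cdot)$ over $I$. Fix $0\le\chi\in C_c^\infty(I)$ with $\int\chi=1$ and $|\chi'|\le C\tau^{-2}$. Then, for all $\phi\in H_0^1(B)$,*
$$\iint\chi\,\frac gz\,\phi^2\le\int|\nabla\phi|^2+\frac C\tau\int\phi^2\log\frac{\bar z}\delta .$$

*Proof.* Let $\phi\in C_c^\infty(B)$, and let $z_j,g_j$ be mollifications. Multiply $\mathcal Hz_j=g_j$ by $\chi\phi^2/z_j$ and use $\nabla z_j\cdot\nabla(\phi^2/z_j)\le|\nabla\phi|^2$. This gives
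$$\iint\chi\frac{g_j}{z_j}\phi^2\le\int|\nabla\phi|^2+\iint|\chi'|\phi^2\log\frac{z_j}\delta .$$
Let $j\to\infty$, using Fatou's lemma on the left, and apply Jensen's inequality in $t$. Since $\log(\bar z/\delta)\in L^{N/2}(B)$, the result extends to $H_0^1(B)$. ∎

**Lemma 2.2.** *Let $U$ be a steady state with $Uf(U)\in L^1(B)$, and put $\mu=f(U)1_B$. Then $\mu\in H^{-1}(\mathbb R^N)$.*

*Let $T<\infty$, and let $y,g\ge0$ vanish for $t<0$. Suppose that $y\in L^\infty(0,T;L^2(\mathbb R^N))$ and that $\mathcal Hy\le g\le\mu+Ky$ in $\mathbb R^N\times(-\infty,T)$ for some constant $K$. Then, for a.e. $t<T$, we have $y\in L^2(0,t;H^1)$ and*
$$\tfrac12\|y(t)\|_2^2\le\int_0^t\!\!\int\big(gy-|\nabla y|^2\big).$$

*Proof.* By (1.1), $(1-\Delta)^{-1}\mu\le U$. Hence $\|\mu\|_{H^{-1}}^2\le\int_BUf(U)<\infty$.

The kernel of $(1-\Delta)^{-1}$ is positive, so the $H^{-1}$ norm is monotone on nonnegative functions. Thus $g\in L^\infty(0,T;H^{-1})$. Mollify in space and time, and multiply $\mathcal Hy_j\le g_j$ by $y_j\ge0$. The resulting energy inequality bounds $y_j$ in $L^2_tH^1_x$. Therefore $y_j\to y$ in $L^2_tH^1_x$ and $g_j\to g$ in $L^2_tH^{-1}_x$, and we may pass to the limit.

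The duality pairing $\langle g,y\rangle$ equals $\int gy$. For bounded, compactly supported $y$ this follows by mollification. The general case follows by truncation and monotone convergence. ∎

## 3. Regularization: proof of Theorem 1

We use an auxiliary function $h\in C^2[s_0,\infty)$, where $s_0>0$. We require that, for some $c_0,\nu>0$ and $A\ge2$,
$$h,h'>0,\qquad c_0\le\frac{hh''}{h'^2}\le A,\qquad \frac f{h^{1+\nu}}\ \text{ is positive and nondecreasing.} \tag{3.1}$$
Under (F0) we may take $h=s^{\sqrt p}$. Under (F2) we may take $h=f^\beta$ with $\beta<1$ close to $1$, because then $hh''/h'^2=1-\beta^{-1}(1-ff''/f'^2)$. Extend $h$ to $\mathbb R$ by the constant $h(s_0)$. The extension is convex.

**Lemma 3.1.** *Let $Q\subset\mathbb R^{N+1}$ be open and $0<\delta\le1$. Let $u,v\ge0$ satisfy $u,v,f(u),f(v)\in L^1_{loc}(Q)$ and*
$$\mathcal Hu=f(u),\qquad\mathcal Hv=f(v),\qquad v\ge u+\delta\qquad\text{in }Q.$$
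*Let $\zeta\in C_c^\infty(Q)$ satisfy $0\le\zeta\le1$ and $|\mathcal H\zeta|+|\nabla\zeta|^2\le D$, where $D\ge1$. Then there is a function $y$ with $0\le y\le u$, vanishing where $\zeta=0$, such that*
$$\mathcal Hy\le f(u)-f(u-y)\ \text{ in }Q,\qquad h(u-y)\le C(D/\delta)^C\ \text{ on }\{\zeta=1\}.$$
*The constant $C$ depends only on $f$ and $h$.*

*Proof.* Put $G(s)=\int_s^\infty d\sigma/h(\sigma)$. By (3.1), on $[s_0,\infty)$ we have $ch^{c_0}\le h'\le Ch^A$ and $-(1/h')'\ge c_0/h$. Hence
$$\frac1{h'(a)}-\frac1{h'(b)}\ge c_0\int_a^b\frac{d\sigma}{h(\sigma)},\qquad G(a)\le Ch(a)^{-c_0}\qquad(s_0\le a<b). \tag{3.2}$$
In particular, $G$ is a decreasing bijection from $\mathbb R$ onto $(0,\infty)$.

Fix an integer $m\ge\max\{2,2A/\nu\}$. For a small constant $\varepsilon_0$, chosen below, set
$$\varepsilon=\varepsilon_0\delta D^{-A/\nu},\qquad\theta=\varepsilon\zeta^m,\qquad M=G^{-1}(G(v)+\theta),\qquad y=(u-M)_+ .$$
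Where $\zeta=0$ we have $M=v$, so $y=0$. Where $\zeta=1$ we have $G(M)\ge\varepsilon$, so $h(u-y)\le h(M)\le C\varepsilon^{-1/c_0}$ by (3.2). It remains to prove $y\le u$ and the differential inequality.

*Step 1: $M$ is large wherever $v-M\ge\delta/2$.* The function $h^{1-A}$ is Lipschitz on $\mathbb R$. So $h\le2h(M)$ on $[M,M+ch(M)^{1-A}]$. At a point where $v-M\ge\delta/2$, it follows that
$$\theta=\int_M^v\frac{d\sigma}{h(\sigma)}\ge\frac{\min\{\delta/2,\ ch(M)^{1-A}\}}{2h(M)}\ge c\,\delta\,h(M)^{-A}.$$
Therefore $\zeta>0$ at this point, and
$$h(M)^\nu\ge(c/\varepsilon_0)^{\nu/A}D\zeta^{-2}. \tag{3.3}$$
For small $\varepsilon_0$ this forces $M>s_0$. Since $v-M>\delta$ on $\{y>0\}$, we obtain $y\le u$.

*Step 2: the error caused by the cut-off.* Suppose for the moment that $v$ is any smooth function, and work in the open set $\{v-M>\delta/2\}$. Put $\xi=\nabla v/h(v)$. Differentiating $G(M)=G(v)+\theta$ gives
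$$\frac{\mathcal HM}{h(M)}=\frac{\mathcal Hv}{h(v)}+h'(v)|\xi|^2-h'(M)|\xi-\nabla\theta|^2-\mathcal H\theta .$$
Minimizing over $\xi$ and using (3.2), we get
$$h'(v)|\xi|^2-h'(M)|\xi-\nabla\theta|^2\ge-\frac{|\nabla\theta|^2}{1/h'(M)-1/h'(v)}\ge-\frac{|\nabla\theta|^2}{c_0\theta}.$$
Thus, with $C_*$ independent of $\varepsilon_0$,
$$\mathcal HM\ge\frac{h(M)}{h(v)}\mathcal Hv-C_*D\varepsilon\zeta^{m-2}h(M). \tag{3.4}$$

*Step 3: absorbing the error.* Where $v-M\ge\delta/2$ we have
$$\log\frac{h(v)}{h(M)}=\int_M^v\frac{h'}{h}\ge h'(M)\theta.$$
By (3.1),
$$\frac{h(M)}{h(v)}f(v)\ge f(M)\Big(\frac{h(v)}{h(M)}\Big)^\nu\ge f(M)\big(1+\nu h'(M)\theta\big)\ge f(M)+c\,h(M)^{1+\nu}\theta .$$
By (3.3), we can now fix $\varepsilon_0$ so small that at these points
$$\frac{h(M)}{h(v)}f(v)-C_*D\varepsilon\zeta^{m-2}h(M)\ge f(M). \tag{3.5}$$

*Step 4: approximation.* Let $u_j,v_j$ be mollifications, defined near $\operatorname{supp}\zeta$. Then $v_j\ge u_j+\delta$. Put $M_j=G^{-1}(G(v_j)+\theta)$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,0]$ and $0\le\Phi'\le1$.

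The function $\Phi(u_j-M_j)$ vanishes on $\{v_j-M_j<\delta\}$ and is $C^2$ on $\{v_j-M_j>\delta/2\}$. These two open sets cover its domain. By (3.4),
$$\mathcal H\Phi(u_j-M_j)\le\Phi'(u_j-M_j)\Big[(f(u))_j-\frac{h(M_j)}{h(v_j)}(f(v))_j+C_*D\varepsilon\zeta^{m-2}h(M_j)\Big].$$
Jensen's inequality gives $h(M_j)\le h(v_j)\le(h(v))_j$, and $h(v)\le C(1+f(v))\in L^1_{loc}$. Also,
$$0\le\Phi(u_j-M_j)\le v_j-M_j\le\theta\,h(v_j).$$
So $\Phi(u_j-M_j)$ and the right-hand side above are dominated by sequences that converge in $L^1_{loc}$. Passing to the limit along an a.e. convergent subsequence and using (3.5), we find
$$\mathcal H\Phi(u-M)\le\Phi'(u-M)\big(f(u)-f(u-y)\big)\le f(u)-f(u-y).$$
Finally let $\Phi(s)\uparrow s_+$. ∎

**Proof of Theorem 1.** In case (a) put $t_0=0$. Let $Q\Subset\mathbb R^N\times(t_0,T)$. By (2.2), $v\ge u+\delta$ in $Q$ for some $\delta\in(0,1]$. Take $\zeta$ and $y$ as in Lemma 3.1.

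Since $y$ has compact support, convolution with the heat kernel gives $y\le\mathcal I(f(u)-f(u-y))$. Therefore
$$u-y\ge S(t)u_0+\mathcal If(u-y).$$
So $u-y$ is a supersolution, and minimality forces $y=0$. Hence
$$h(u)\le C(D/\delta)^C\quad\text{on }\{\zeta=1\}. \tag{3.6}$$
Thus $u$ is locally bounded in $\mathbb R^N\times(t_0,T)$, and so it is classical there. ∎

## 4. Proof of Theorem 2

Part (a) is Theorem 1(a) with $v=U$.

For (b), we may assume $T<\infty$. Suppose that $v\not\equiv U$. Let $B$ be a ball centred at a singular point $x_0$, with $Uf(U)\in L^1(B)$. By (F0), $U\in L^{p+1}(B)$. By (2.2), there is an interval $I\Subset(0,T)$ such that $z=v-U\ge\delta>0$ on $Q=B\times I$.

Convexity gives $\mathcal Hz=f(v)-f(U)\ge f'(U)z$. Lemma 2.1 then provides $W\ge0$ with $e^{cW}\in L^1(B)$ and
$$\int f'(U)\phi^2\le\int|\nabla\phi|^2+\int W\phi^2\qquad(\phi\in H_0^1(B)). \tag{4.1}$$

Apply Lemma 3.1 with $u=U$ and with $\zeta=1$ near a point of $\{x_0\}\times I$. The resulting $y$ has compact support in $Q$, satisfies $0\le y\le U$, and
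$$\mathcal Hy\le f(U)-f(U-y)\le\min\{f(U)1_B,\ f'(U)y\}.$$
Put $E(t)=\|y(t)\|_2^2$. Lemma 2.2 and (4.1) give $E(t)\le2\int_0^t\int Wy^2$.

By Hölder's inequality there is $\sigma>0$ such that $\int_{B\cap\{W>\ell\}}WU^2\le Ce^{-\sigma\ell}$ for all $\ell>0$. Suppose that $E=0$ a.e. before some time $t'\ge0$. Then for a.e. $t>t'$,
$$E(t)\le2\ell\int_{t'}^tE+Ce^{-\sigma\ell},\qquad\text{so}\qquad E(t)\le Ce^{-\sigma\ell+2\ell(t-t')}.$$
Letting $\ell\to\infty$ shows that $E=0$ a.e. before time $t'+\sigma/2$. Starting from $t'=0$ and iterating, we get $y\equiv0$.

Lemma 3.1 now shows that $U$ is bounded near $x_0$, a contradiction. Hence $v\equiv U$, and (2.2) gives $v_0=U$. ∎

**Remark 4.1.** Part (b) fails without the integrability hypothesis. Let $f=s^p$ with $p>N/(N-2)$, and put $m=2/(p-1)$. The function $r^{-m}Z(\log r)$ solves the stationary equation when
$$Z''-(2m+2-N)Z'=m(N-2-m)Z-Z^p .$$
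Let $Z_*$ be the positive constant solution. Then $Z_*-Z$ solves a KPP travelling-wave equation with speed $2m+2-N$ and minimal speed $2\sqrt{2(N-2-m)}$. For $p$ close to $N/(N-2)$ the speed exceeds the minimal one, so some solution $Z$ decreases from $Z_*$ to $0$. This gives two strictly ordered singular steady states, $r^{-m}Z(\log r)<Z_*r^{-m}$.

## 5. Proof of Theorem 3

Put $L(\ell)=\Lambda(e^\ell)$. The two conditions of the theorem become
$$\int^\infty \frac{d\ell}{L(\ell)}=\infty\qquad\text{and}\qquad\liminf_{\ell\to\infty}\frac{L(\ell)}{\ell^2}=0.$$
Fix $B=B(0,R)$ such that $U$ is bounded outside $B(0,R/2)$. By (F2), there are $s_0$ and $A\ge 2$ with
$$f'\le Cf^A,\qquad0<f''\le Cf'^2\qquad\text{on }[s_0,\infty). \tag{5.1}$$
Let $\underline u\le U$ be the minimal solution with datum $U$; it is global. Put $w=U-\underline u$ and $E(t)=\|w(t)\|_2^2$.

### Step 1. Uniqueness when the integral diverges

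We have $w=\mathcal Ig$, where $g=f(U)-f(\underline u)\le\mu+Kw$. Here $\mu=f(U)1_B$, and $K$ bounds $f'(U)$ outside $B$.

Iterate the inequality $w\le\mathcal I\mu+K\mathcal Iw$. Since $S(t)U\le U$, the remainder $K^n\mathcal I^nw$ is at most $(Kt)^nU/n!$. Hence
$$w(t)\le\int_0^te^{Ks}S(s)\mu\,ds\le e^{(K+1)t}(1-\Delta)^{-1}\mu\in L^2 .$$
So Lemma 2.2 applies to $w$. Moreover,
$$gw\le\min\{f'(U),e^\ell\}w^2+Uf(U)1_{\{f'(U)>e^\ell\}} .$$
For $\ell\ge\ell_0$, the set $\{f'(U)>e^\ell\}$ lies in $B$ and has measure at most $Ce^{-\ell/A}$, by (5.1). By (U) and Hölder's inequality, the last term has integral at most $Ce^{-\sigma\ell}$ for some $\sigma>0$. Therefore
$$E(t)\le C\int_0^t\omega(E(s))\,ds,\qquad\omega(E):=\inf_{\ell\ge\ell_0}\big(L(\ell)E+e^{-\sigma\ell}\big). \tag{5.2}$$

The function $\omega$ is concave and nondecreasing, with $\omega(0)=0$ and $\omega(e^{-\sigma\ell})\le2L(\ell)e^{-\sigma\ell}$. If $\int^\infty d\ell/L=\infty$, then $\int_0dE/\omega(E)=\infty$, and Osgood's lemma gives $E=0$. Thus $\underline u=U$. Every solution with datum $U$ then lies above $U$, and so equals $U$ by Theorem 2(b).

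### Step 2. A solvable larger datum forces $L(\ell)\ge c\ell^2$

Let $v$ be a solution with datum $v_0\gneq U$. By (2.2) and (2.1), $v-\underline u\ge e^{-C/t}$ on $B(0,2R)$ for small $t$.

Apply (3.6) to $\underline u$ and $v$, with $h=f^\beta$ and $Q=B(0,2R)\times(\tau/2,3\tau)$. Take $\zeta=1$ on $B\times[\tau,2\tau]$ and $D=C/\tau$. Since $\tau$ is an arbitrary small number, we obtain
$$f(\underline u(t))\le k:=e^{C/t}\quad\text{a.e. in }B,\ \text{ for a.e. small }t .$$
On $\{f(U)>2k\}$, which is a subset of $B$, (5.1) gives
$$w(t)\ge f^{-1}(2k)-f^{-1}(k)\ge ck^{1-A}.$$
By (U), this set has measure at least $(2k)^{-\alpha}$. Hence, for some $C_1$,
$$E(t)\ge e^{-C_1/t}\quad\text{for a.e. small }t .$$

On the other hand, (5.2) with a fixed $\ell$ and Gronwall's lemma give $E(t)\le Ce^{-\sigma\ell+CL(\ell)t}$ for a.e. $t\le1$. For large $\ell$, choose $t\in[2C_1/(\sigma\ell),\,4C_1/(\sigma\ell)]$ at which both bounds hold. Then
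$$\sigma\ell/2\le C+CL(\ell)/\ell .$$
Thus $\liminf L(\ell)/\ell^2>0$.

### Step 3. Nonuniqueness when the integral converges

Assume $\int^\infty d\ell/L<\infty$. In particular $L\to\infty$.

Let $u_n$ be the minimal solution with datum $(1-1/n)U$. The $u_n$ increase to a solution with datum $U$ that lies below $\underline u$. So $u_n\uparrow\underline u$. Put
$$z=U-u_n=S(t)(U/n)+\mathcal Ig_n,\qquad g_n=f(U)-f(u_n),\qquad m(t)=\int_Bz(t).$$
We use the Duhamel formula to define $z(t)$ for every $t\ge0$. Then $z(t')\ge S(t'-t)z(t)$ for $t'>t$, so (2.1) gives
$$m(t')\ge c\,m(t)\qquad(t\le t'\le t+1). \tag{5.3}$$
Set $\varkappa=2+N/2$ and $\tau(\ell)=\Theta\,(1/\ell+\ell/L(\ell))$.

**Claim.** *There are $\Theta\ge2$ and $\ell_1$, independent of $n$, such that for $t\ge0$ and $\ell\ge\ell_1$ with $\tau(\ell)\le1$,*
$$m(t)\ge e^{-2\varkappa\ell}\quad\Longrightarrow\quad m(t+\tau(\ell))\ge e^{-\varkappa\ell}.$$

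*Proof.* All constants here are independent of $n,\ell,t$ and $\Theta$. Write $\tau=\tau(\ell)$, and suppose that the implication fails. By (5.3), $m\le Ce^{-\varkappa\ell}$ on $[t,t+\tau]$. Since $\tau/2\ge1/\ell$, (2.1) gives
$$z\ge\delta:=e^{-C\ell}\quad\text{on }B\times I,\qquad I=(t+\tau/2,\,t+\tau).$$

Let $V=\min\{f'(U),e^\ell\}$. Let $\lambda$ be the largest Dirichlet eigenvalue of $\Delta+V$ in $B$, with eigenfunction $\phi\ge0$ and $\|\phi\|_2=1$. Use (2.3) with $\chi_1\in C_c^\infty(B)$ equal to $1$ on $B(0,R/2)$. This gives $L(\ell)\le\max\{\lambda,C\}+C$. So for large $\ell$,
$$\lambda\ge L(\ell)-C\ge0 .$$
It follows that $-\Delta\phi\le e^\ell\phi$ in $B$. Extending $\phi$ by zero, we get $\phi\le e\,S(e^{-\ell})\phi$, and hence $\|\phi\|_\infty^2\le Ce^{N\ell/2}$. Consequently
$$\int\phi^2z(s)\le Ce^{-2\ell}\qquad(s\in I). \tag{5.4}$$

By (5.1), $\min\{f',e^\ell\}$ is Lipschitz on $[s_0,\infty)$ with constant $Ce^{2\ell}$. It is bounded by $f'(s_0)$ on $[0,s_0]$. With convexity, this yields
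$$g_n/z\ge f'(U-z)\ge V-Ce^{2\ell}z-C .$$
Insert this in Lemma 2.1, and use (5.4) together with $\log(\bar z/\delta)\le C\ell+\bar z$. We obtain $\lambda\le C+C\ell/\tau$. Therefore
$$L(\ell)\le C+CL(\ell)/\Theta .$$
This is false when $\Theta$ and $\ell_1$ are large, which proves the claim.

Since $L$ is nondecreasing and $\int^\infty d\ell/L<\infty$, the numbers $T_j=\sum_{i\ge j}\tau(2^i)$ are finite and tend to $0$. Fix a large $j$. Since $m(0)>0$, there is $j'\ge j$ with $m(0)\ge\exp(-2\varkappa2^{j'})$.

Apply the claim successively with $\ell=2^{j'},2^{j'-1},\dots,2^j$, and then apply (5.3). This gives $m(t)\ge c\exp(-\varkappa2^j)$ for $T_j\le t\le1$, uniformly in $n$. Letting $n\to\infty$, we get
$$\int_Bw(t)\ge c\exp(-\varkappa2^j)\quad\text{for a.e. }t\in(T_j,1). \tag{5.5}$$
Thus $\underline u\not\equiv U$ on every interval $(0,t_0)$. By Theorem 1(b), $\underline u$ is classical for all $t>0$. Together with Step 1, this proves (a).

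### Step 4. Solvable larger data when $L(\ell)\ge c\ell^2$

Assume $\liminf L(\ell)/\ell^2>0$. Then Step 3 applies, with $T_j\le C2^{-j}$. By (5.5) and (2.1),
$$w(t)\ge e^{-C/t}\quad\text{on }B,\ \text{ for small }t.$$
Put $v=\frac12(U+\underline u)$ and $g_*=\frac12f(U)+\frac12f(\underline u)-f(v)\ge0$. Then
$$v=S(t)U+\mathcal If(v)+\mathcal Ig_* .$$

For fixed $U$, the quantity $g_*$ is nondecreasing in $w$. Choose $s_1$ so that $B\cap\{s_0+1\le U\le s_1\}$ has positive measure. On this set, (5.1) gives $g_*\ge c\min\{w,1\}^2$. By (2.1), there is $C_2$ such that
$$\mathcal Ig_*\ge e^{-C_2/t}\quad\text{on }B,\ \text{ for small }t .$$

Fix $R_1>R$ with $(R_1-R)^2>8C_2$. Let $\varphi\gneq0$ be bounded and vanish on $B(0,R_1)$. Let $K'$ be the Lipschitz constant of $f$ on $[0,\|U\|_{L^\infty(B^c)}+2\|\varphi\|_\infty]$, and put
$$Y=e^{K't}S(t)\varphi=S(t)\varphi+K'\mathcal IY .$$
For small $t$ we have $Y\le2\|\varphi\|_\infty$ everywhere, and
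$$Y\le C\|\varphi\|_\infty e^{-(R_1-R)^2/(8t)}\le\mathcal Ig_*\quad\text{on }B .$$
The function $\bar v=v+Y1_{B^c}$ satisfies $f(\bar v)\le f(v)+K'Y$. Therefore, for small $t$,
$$S(t)(U+\varphi)+\mathcal If(\bar v)\le v-\mathcal Ig_*+Y\le\bar v .$$
So $U+\varphi$ has a local solution. The same is true of $U+2\varphi$. By Theorem 1(a), the minimal solution with datum $U+\varphi$ is then classical for small $t>0$. Together with Step 2, this proves (b). ∎

## 6. Proof of Theorem 4

Write $U=u^*$ and $F(s)=\int_s^\infty d\sigma/f(\sigma)$. We use the following facts from [MN], as stated in [HM2, Propositions 1.2 and 3.2, Lemmas 1.3 and 3.1]. Under (A1), (A2), (A4) and (Q), we have $f'F\to q$ at infinity. There is a unique radial singular solution $U\in C^2(\mathbb R^N\setminus\{0\})$. It is a positive steady state with $U'<0$, and for small $r$,
$$F(U(r))=\frac{r^2}{2N-4q}(1+o(1)),\qquad-r^{N-1}U'(r)=\int_0^rs^{N-1}f(U(s))\,ds. \tag{6.1}$$

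### 6.1 Asymptotics and the quadratic form

Since $d\log f/d\log F=-f'F\to-q$, the function $f\circ F^{-1}$ is regularly varying at $0$ with index $-q$. By (6.1), $f(U(r))$ is regularly varying with index $-2q$. Karamata's theorem then gives
$$-rU'\sim \frac{r^2f(U)}{N-2q}.$$
In particular, $f(U)=r^{-2q+o(1)}$ and $Uf(U)\le r^{2-4q+o(1)}$. Since $4q-2<N$, condition (U) holds.

Let $\rho=\log r$, and let a dot denote $d/d\rho$. As $\rho\to-\infty$, the preceding asymptotics give
$$b:=r^2f'(U)\to b_0:=2q(N-2q),\qquad d:=-\frac{rf(U)}{U'}\to d_0:=N-2q,\qquad a:=\frac bd\to2q .$$
Put $H=(N-2)^2/4$. Then $b_0-H=N-1-(N/2-2q)^2$, which has the sign of $q-q_{JL}$. Define
$$\mathcal Q(\psi)=\int\big(\dot\psi^2-(b-H)\psi^2\big)\,d\rho .$$
For $\phi=r^{-(N-2)/2}\psi(\rho,x/r)\in C_c^\infty(\mathbb R^N\setminus\{0\})$,
$$\int\big(|\nabla\phi|^2-f'(U)\phi^2\big)\ge\int_{S^{N-1}}\mathcal Q(\psi),\qquad\int\phi^2=\int_{S^{N-1}}\int e^{2\rho}\psi^2\,d\rho. \tag{6.2}$$
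Equality holds in the first relation when $\phi$ is radial.

**Lemma 6.1.** *Let $q=q_{JL}$ and $\kappa=4q^2\sqrt{N-1}$, and write $\gamma$ for $\gamma(U)$. For every $\nu>0$ there is $\rho_\nu$ such that every $\psi\in H^1$ with compact support in $(-\infty,\rho_\nu)$ satisfies*
$$\Big|\mathcal Q(\psi)-\int\big(\dot\psi^2-\kappa\gamma\psi^2\big)\Big|\le\nu\int\big(\dot\psi^2+|\gamma|\psi^2\big).$$

*Proof.* The equation for $U$ gives
$$\dot b/b=2-a/q+a\gamma,\qquad\dot d/d=N-a-d .$$
So $X=(\log(b/b_0),\log(d/d_0))$, which tends to $0$ as $\rho\to-\infty$, satisfies
$$\dot X=JX+(2q\gamma,0)+O(|X|^2+|X||\gamma|),\qquad J=\begin{pmatrix}-2&2\\-2q&4q-N\end{pmatrix}.$$
Here $\operatorname{tr}J<0$ and $\det J=2(N-2q)>0$. Solve for $X$, and use $b_0=H$ and $2q^2(N-4q)=\kappa$. This gives
$$b-H=b_0X_1+O(|X|^2)=b_0(J^{-1}\dot X)_1+\kappa\gamma+O(|X|^2+|X||\gamma|). \tag{6.3}$$

Put $Z_1=\int|X|^2\psi^2$, $Z_2=\int(\dot\psi^2+|\gamma|\psi^2)$ and $\epsilon=\sup_{\rho<\rho_\nu}|X|$. The eigenvalues of $J$ have negative real parts. Hence there is a quadratic form $P$ such that, for small $\epsilon$,
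$$\frac d{d\rho}P(X)\le-|X|^2+C|X||\gamma| .$$
Multiply by $\psi^2$ and integrate by parts. This gives $Z_1\le C\epsilon\sqrt{Z_1Z_2}+C\epsilon Z_2$, so $Z_1\le C\epsilon Z_2$.

Now multiply (6.3) by $\psi^2$ and integrate the term containing $\dot X$ by parts:
$$\Big|\int(b-H-\kappa\gamma)\psi^2\Big|\le C\sqrt{Z_1Z_2}+CZ_1+C\epsilon Z_2\le C\sqrt\epsilon\,Z_2 .$$
Choose $\rho_\nu$ so that $C\sqrt\epsilon\le\nu$. ∎

Since $\log f(U)\sim2q|\rho|$, we also have
$$\kappa\gamma(U)=(1+o(1))\sqrt{N-1}\;\mathcal K(U)\,\rho^{-2}. \tag{6.4}$$

### 6.2 Part (a)

We show that $\mathcal Q(\psi)\ge0$ for all $\psi$ supported near $-\infty$. If $q<q_{JL}$, this is clear. If $q=q_{JL}$, then (6.4) gives
$$\kappa\gamma+\nu|\gamma|\le\frac{1-\nu}{4\rho^2}$$
for small $\nu$ and large $|\rho|$. Now use Lemma 6.1 and Hardy's inequality $\int\dot\psi^2\ge\int\psi^2/(4\rho^2)$.

Since $f'(U)$ is bounded away from the origin, (6.2) and (2.3) show that $\Lambda$ is bounded. So $U$ is rigid.

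### 6.3 Part (b)

For some $\nu>0$ and all $\psi$ supported near $-\infty$,
$$\mathcal Q(\psi)\le(1+\nu)\int\Big(\dot\psi^2-\big(\tfrac14+2\nu\big)\frac{\psi^2}{\rho^2}\Big).$$
This is clear if $q>q_{JL}$. If $q=q_{JL}$, it follows from Lemma 6.1 and (6.4).

Hardy's constant is sharp. So there is a smooth $\psi_0\ne0$, supported in some interval $[-m,-1]$, with $\int\dot\psi_0^2\le(\frac14+\nu)\int\psi_0^2/\rho^2$. Take $\psi(\rho)=\psi_0(\rho/n)$ with $n$ large. By (6.2), the corresponding radial $\phi$ satisfies
$$\int\big(f'(U)\phi^2-|\nabla\phi|^2\big)\ge\nu(mn)^{-2}e^{2n}\int\phi^2 .$$
On the support of $\phi$ we have $f'(U)\le Ce^{2mn}$. Hence $\Lambda(k)\ge k^c$ for large $k$, and $U$ is soft.

### 6.4 Part (c)

Let $N=10$, so that $H=16$. Take $s_1$ large and put $s_{j+1}=\exp(\lambda s_j)$, where $\lambda=3/4$ or $\lambda=2$.

For $j\ge1$, choose a continuous $\gamma_j$ with $0\le\gamma_j\le s_j^{-3/4}$. Require that $\gamma_j=s_j^{-3/4}$ on $[s_j,s_j+\sqrt{s_j}]$, and that $\gamma_j=0$ at distance at least $1$ from this interval.

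Choose a continuous $\gamma_0$, supported in $[0,4]$, with $0\le\gamma_0\le\frac12$ and $\gamma_0=\frac12$ near $0$, such that $\sum_{j\ge0}\int_0^\infty\gamma_j=1$. Define $f$ by $f(1)=1$ and
$$\frac{f(s)}{f'(s)}=\int_0^s\sum_{j\ge0}\gamma_j .$$
Then $f=cs^2$ near $0$, $sf'\ge2f$, and $ff''/f'^2=1-\sum_j\gamma_j\ge\frac12$. So (A1), (A2), (A4) and (Q) hold, with $q=1$ and $\gamma=\sum_j\gamma_j$.

Since $f'/f\to1$ and $a\to2$, we have $\dot U\to-2$. Thus $\gamma_j(U)$ is supported where $\rho=-(\frac12+o(1))s_j$. It equals $s_j^{-3/4}$ on an interval of length $(\frac12+o(1))\sqrt{s_j}$.

*Lower bound for $L$.* Let $\psi$ be the first Dirichlet eigenfunction of this interval. Lemma 6.1 gives $\mathcal Q(\psi)\le(Cs_j^{-1}-cs_j^{-3/4})\int\psi^2$. On this interval $f'(U)\le e^{2s_j}$. By (6.2),
$$L(2s_j)\ge e^{(1-o(1))s_j}. \tag{6.5}$$

*Upper bound for $L$.* Let $j$ be large, and put $\ell=s_{j+1}/2$ and $b_\ell=\min\{b,e^{\ell+2\rho}\}$. Then $\gamma(U)=0$ for $-\ell/2-2\le\rho\le-0.6s_j$. Also $b_\ell\le1$ for $\rho\le-\ell/2$.

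Let $\psi$ be supported in $\{\rho<-0.6s_j\}$. Define $\tilde\psi=\psi$ for $\rho\ge-\ell/2$, $\tilde\psi=\psi\cos(\rho+\ell/2)$ on $[-\ell/2-\pi/2,-\ell/2]$, and $\tilde\psi=0$ further to the left.

For $\rho<-\ell/2$, the integrand of $\mathcal Q(\tilde\psi)$ is at most $\dot\psi^2+2\psi^2$. Since $\gamma(U)=0$ on the support of $\tilde\psi$, Lemma 6.1 gives
$$\int\big(\dot\psi^2-(b_\ell-16)\psi^2\big)\ge\mathcal Q(\tilde\psi)\ge0 .$$
So $-\Delta-\min\{f'(U),e^\ell\}$ is nonnegative on functions supported in $B(0,e^{-0.6s_j})$. Applying (2.3) at this scale, and using $f'(U)\le C(1+r^{-2})$, we obtain
$$L(s_{j+1}/2)\le Ce^{1.2s_j}. \tag{6.6}$$

*The case $\lambda=3/4$.* By (6.5),
$$\int_{2s_j}^{2s_{j+1}}\frac{d\ell}{L(\ell)}\le e^{-(1/4-o(1))s_j},$$
which is summable in $j$. So uniqueness fails, by Theorem 3(a). By (6.6), $L(s_{j+1}/2)/s_{j+1}^2\le Ce^{-0.3s_j}\to0$. So no larger datum has a solution, by Theorem 3(b).

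*The case $\lambda=2$.* By (6.6),
$$\int_{s_{j+1}/4}^{s_{j+1}/2}\frac{d\ell}{L(\ell)}\ge ce^{0.8s_j}\qquad\text{and}\qquad \frac{L(s_{j+1}/2)}{s_{j+1}^2}\to0 .$$
So $U$ is rigid, while $\Lambda$ is unbounded by (6.5). ∎
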